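# ESTIMATING THE NUMBER OF CLASSES: ELEMENTARY PROOFS

Claude

*Autonomous unpublished manuscript*

Mao and Lindsay showed that inference on the number of classes in a Poisson mixture model is one-sided. Their moment lower bounds increase to the odds that a class goes undetected, whereas valid upper confidence limits are often infinite. Both conclusions are proved here, at full strength, by short self-contained arguments. The first follows from least squares and one explicit polynomial, with no determinant identities and no theory of the moment problem. The polynomial also bounds the approximation bias at every order. The second follows from Fatou's lemma.

**1. Introduction.** Suppose that a population has $c$ classes and that class $i$ appears $Y_i$ times in a sample. Only the positive counts are recorded, and $c$ is unknown. In the Poisson mixture model, the $Y_i$ are independent with density $g_P(y)=\int e^{-\lambda}\lambda^y/y!\,dP(\lambda)$, where $P$ is an arbitrary distribution on $(0,\infty)$. Inference on $c$ turns on the odds $\theta=g_P(0)/\{1-g_P(0)\}$ that a class is missed.

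The main result of Mao and Lindsay [10] has two halves. The positive half, their Theorem 4.2, says that certain closed-form lower bounds $\theta_k$ increase strictly to $\theta$. The negative half, their Theorem 5.1, bounds from below the probability that an upper confidence limit for $c$ is infinite. Its counterparts for $\theta$ are their Theorems 3.1–3.5. The lower bounds descend from [3, 6] and are studied from other viewpoints in [4, 9]. The negative results belong to the tradition of [2, 5, 8].

We will prove all of these statements without quoting any result from that literature. The chief simplification concerns the convergence of $\theta_k$. In [10] it rests on existence and uniqueness theorems for the Stieltjes moment problem. Here it rests on the inequalities $1+t\le e^t$ and $|\sin t|\le\min(1,|t|)$.

Section 2 fixes the notation. Sections 3, 4 and 5 state the results on the discontinuity of $\theta$, on its lower bounds and on upper limits for $c$. Section 6 gives an example, and Section 7 compares the arguments with earlier ones and credits the borrowed ideas. The proofs are in Section 8. Those of the three theorems are independent of one another.

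**2. The mixture model.** Write $\varrho=1-g_P(0)$, so that $1+\theta=1/\varrho$. Let $n_x$ count the classes seen $x$ times and let $n=\sum_{x\ge1}n_x$. The data $N=(n_1,n_2,\ldots)$ range over the countable set of finitely supported sequences of nonnegative integers, with density

$$
p_{c,P}(N)=c(c-1)\cdots(c-n+1)\,g_P(0)^{c-n}\prod_{x\ge1}\frac{g_P(x)^{n_x}}{n_x!}. \tag{2.1}
$$

Given $n$, the positive counts $X_1,\ldots,X_n$ are independent with density

$$
f_Q(x)=\frac{g_P(x)}{\varrho}=\int\frac{\lambda^x}{x!\,(e^\lambda-1)}\,dQ(\lambda),\qquad x\ge1,
$$

where $dQ(\lambda)=\varrho^{-1}(1-e^{-\lambda})\,dP(\lambda)$. Define a measure $\Phi$ on $(0,\infty)$ by

$$
d\Phi(\lambda)=\frac{dQ(\lambda)}{e^\lambda-1}=(1+\theta)e^{-\lambda}\,dP(\lambda). \tag{2.2}
$$

Its moments $\mu(x)=\int\lambda^x\,d\Phi(\lambda)$ are $\mu(0)=\theta$ and $\mu(x)=x!f_Q(x)$ for $x\ge1$.

We write $\theta(Q)=\int(e^\lambda-1)^{-1}dQ(\lambda)$ when the dependence on $Q$ matters. As $P$ varies, $Q$ runs through the set $\mathcal Q$ of distributions on $(0,\infty)$ with $\theta(Q)<\infty$. Let $\chi(Q)\le\infty$ be the number of support points of $Q$, or equivalently of $\Phi$, and let $\delta(\lambda)$ be the unit mass at $\lambda$.

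**3. Discontinuity.** One statement covers the negative results for $\theta$. Denote a Hellinger ball by

$$
B(Q,\varepsilon)=\Big\{G\in\mathcal Q:\sum_{x\ge1}\big[f_G^{1/2}(x)-f_Q^{1/2}(x)\big]^2\le\varepsilon^2\Big\}.
$$

THEOREM 3.1. *Fix $n$, $Q\in\mathcal Q$, $\varepsilon>0$ and $b>0$, and let $T=T(X_1,\ldots,X_n)$ take values in $[-\infty,\infty]$. Then:*

(a) *$\theta$ is unbounded on $B(Q,\varepsilon)$;*

(b) $\sup\{\Pr_G(|T-\theta(G)|\ge b):G\in B(Q,\varepsilon)\}=1$;

(c) $\inf\{\Pr_G(T\ge\theta(G)):G\in\mathcal Q\}\le\Pr_Q(T=\infty)$.

Take $T$ in (c) to be an upper confidence limit. If its level is $1-\alpha$, then it is infinite with probability at least $1-\alpha$ under every $Q$. If instead $\sup_Q\Pr_Q(T<\infty)=1$, then every interval with upper endpoint $T$ has infimal coverage zero. These are Theorems 3.5 and 3.4 of [10]. Parts (a) and (b) deal with point estimation.

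COROLLARY 3.1. *Let $Q\in\mathcal Q$ and $\varepsilon>0$.*

(a) *If $n$ is fixed and $E_G(T_j)\to\theta(G)$ for every $G$ in some ball $B(Q,\varepsilon_0)$ with $\varepsilon_0>0$, then $\sup\{E_G(T_j^2):G\in B(Q,\varepsilon)\}\to\infty$ as $j\to\infty$.*

(b) *For every $n$, every estimator $\hat\theta_n$ and all $r(n)>0$ and $M>0$,*

$$
\sup\Big\{E_G\min\Big[M^2,\frac{(\hat\theta_n-\theta(G))^2}{r^2(n)}\Big]:G\in B(Q,\varepsilon n^{-1/2})\Big\}=M^2.
$$

Part (a) is Theorem 3.3 of [10]. For a constant sequence it gives their Theorem 3.1: a locally unbiased estimator cannot have a locally bounded second moment. Local asymptotic informativeness requires the supremum in (b) to stay bounded as $n\to\infty$ and then $M\to\infty$. Hence no estimator has that property, whatever its bias, and this contains their Theorem 3.2.

**4. Lower bounds.** Put $a_k=(\mu(j))_{j=1}^k$ and $\Gamma_k=(\mu(i+j))_{i,j=1}^k$. Whenever $\Gamma_k$ is positive definite, the $k$th bound of [10] is

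$$
\theta_k=a_k'\Gamma_k^{-1}a_k.
$$

It depends only on $f_Q(1),\ldots,f_Q(2k)$.

THEOREM 4.1. *The matrix $\Gamma_k$ is positive definite exactly when $k\le\chi(Q)$. For such $k$:*

(a) *$\theta_k<\theta_{k+1}$ if $k<\chi(Q)$;*

(b) *$\theta_k=\theta$ if $k=\chi(Q)$;*

(c) *the approximation bias satisfies*

$$
0\le\theta-\theta_k\le(1+\theta)\int\min\Big\{1,\frac1{(2k+2)\lambda}\Big\}\,dP(\lambda). \tag{4.1}
$$

*In particular, $\theta_k\to\theta$ when $\chi(Q)=\infty$.*

This contains Theorems 4.2 and 4.3 of [10], and the upper bound in (4.1) is an addition. Their Lemma 4.1 is a consequence.

COROLLARY 4.1. *The odds $\theta$ is a function of $f_Q$, and it is lower semicontinuous in the Kolmogorov distance.*

**5. Inference on $c$.** Call $\hat c_u=\hat c_u(N)$ an upper confidence limit of level $1-\alpha$ if

$$
\Pr\nolimits_{c,P}(\hat c_u\ge c)\ge1-\alpha\qquad\text{for all }c\ge1\text{ and all }P. \tag{5.1}
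$$

The next statement is Theorem 5.1 of [10].

THEOREM 5.1. *Under (5.1), every pair $(c,P)$ satisfies $\Pr_{c,P}(\hat c_u=\infty)\ge A(c,\varrho)-\alpha$, where*

$$
A(c,\varrho)=\sum_{n=0}^c\min\Big\{\binom cn\varrho^n(1-\varrho)^{c-n},\ \frac{e^{-c\varrho}(c\varrho)^n}{n!}\Big\}.
$$

In the other direction, $\theta_k$ gives the lower bound $c_k=c(1+\theta_k)/(1+\theta)$ to $c$. By (4.1),

$$
0\le1-\frac{c_k}{c}\le\int\min\Big\{1,\frac1{(2k+2)\lambda}\Big\}\,dP(\lambda).
$$

**6. An example.** The order of (4.1) in $k$ cannot be improved in general. This fact is not needed elsewhere.

Let $P$ be a gamma distribution with shape $a\in(0,1)$. Then $P((0,t])\le Ct^a$ for some $C$. With $m=2k+2$, the integral in (4.1) is

$$
\int_0^1P\{\lambda<(ms)^{-1}\}\,ds\le\frac{C}{1-a}\,m^{-a}.
$$

The exact bias is the minimum in (8.2) below, which is unchanged by rescaling $\lambda$. We may therefore take $\Phi/\theta$ to be the standard gamma law with shape $a$. The Laguerre polynomials $L_j^{(a-1)}$ are orthogonal for this law. The squared norm of the $j$th one and its value at zero both equal $\binom{j+a-1}{j}$ ([12], Section 5.1). Expanding in this basis and using the Cauchy–Schwarz inequality with its case of equality gives

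$$
\frac{\theta-\theta_k}{\theta}=\Big\{\sum_{j=0}^k\binom{j+a-1}{j}\Big\}^{-1}=\binom{k+a}{k}^{-1},
$$

which is also of order $k^{-a}$.

**7. Discussion.** The treatment of the lower bounds in [10] uses three tools. A partitioned inverse expresses $\theta_{k+1}-\theta_k$ through Hankel determinants. The solvability criterion for the Stieltjes moment problem supplies a second measure, of total mass $\lim_k\theta_k$. Uniqueness for moment generating functions then identifies that measure with $\Phi$. Daley and Smith [4] obtain the bounds by Gaussian quadrature and refer to the literature on the moment problem for convergence.

A specialist would take a third route, recognizing $\theta-\theta_k$ as the Christoffel function of $\Phi$ at zero. Convergence then follows from a determinacy criterion and the theorem that the Christoffel functions of a determinate measure tend to its point masses [1]. Strict monotonicity follows from the location of the zeros of orthogonal polynomials. That route is brief only because the quoted theorems do the work. The proof below uses none of them.

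Several of its ingredients are classical. Identity (8.2) is the extremal description of the Christoffel function. Bounding that function with a trial polynomial peaked at one point is standard [11, 13]. Multiplication by $1-t\lambda$ is the steepest descent comparison familiar from the theory of conjugate gradients [7]. The contribution here is the trial polynomial (8.3), whose square is a Fejér-type kernel on the half-line. It is scaled so that the Poisson factor $e^{-\lambda}$ absorbs its growth. We know of no earlier appearance of (4.1), although so simple a polynomial may well have been used for other purposes.

For the negative results, the device of adding rare classes and the Poisson limit behind $A(c,\varrho)$ are taken from [10], which builds on [2, 5, 8]. The simplification is that pointwise convergence of densities suffices. The general nonexistence theorems and the distance estimates for product measures are then unnecessary. In Theorem 5.1 we also perturb $P$ rather than $Q$, which avoids inverting the map $P\mapsto Q$ and rounding the number of classes.

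The remaining results of [10], namely its Lemma 2.1 and Theorems 4.1, 4.4 and 4.5, are neither used nor reproved.

**8. Proofs.** Fatou's lemma will be used in the following form. Suppose that densities $p_m$ on a countable set converge pointwise to a density $q$, and that each point of a set $D$ lies in $D_m$ for all large $m$. Then

$$
q(D)\le\liminf_{m\to\infty}p_m(D_m). \tag{8.1}
$$

Randomized procedures are handled in the same way, with conditional probabilities given the data in place of the indicators of $D$ and $D_m$.

PROOF OF THEOREM 3.1. Let $G_m=(1-m^{-1})Q+m^{-1}\delta(m^{-2})$. Then

$$
\sum_{x\ge1}|f_{G_m}(x)-f_Q(x)|\le\frac2m,\qquad \theta(G_m)\ge\frac1{m(e^{1/m^2}-1)}\to\infty.
$$

Since $(\sqrt s-\sqrt t)^2\le|s-t|$, we have $G_m\in B(Q,\varepsilon)$ for large $m$, which proves (a). The joint density of $X_1,\ldots,X_n$ under $G_m$ converges pointwise to that under $Q$. For (b), apply (8.1) with $D$ the whole sample space and $D_m=\{|T-\theta(G_m)|\ge b\}$. For (c), apply it with $D=\{T<\infty\}$ and $D_m=\{T<\theta(G_m)\}$, and take complements. □

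PROOF OF COROLLARY 3.1. Because $E_G(T_j^2)\ge(E_GT_j)^2$, the lower limit of the suprema in (a) is at least $\theta^2(G)$ for each $G\in B(Q,\min(\varepsilon,\varepsilon_0))$. It is therefore infinite by Theorem 3.1(a). Part (b) follows from Theorem 3.1(b) with $b=Mr(n)$ and radius $\varepsilon n^{-1/2}$. □

PROOF OF THEOREM 4.1. For $v\in\mathbb R^k$,

$$
v'\Gamma_kv=\int\lambda^2(v_1+v_2\lambda+\cdots+v_k\lambda^{k-1})^2\,d\Phi(\lambda).
$$

A nonzero polynomial of degree less than $k$ can vanish on the support of $\Phi$ if and only if $\chi(Q)<k$. This proves the first assertion.

Now let $k\le\chi(Q)$, and let $\mathcal R_k$ be the set of real polynomials $R$ of degree at most $k$ with $R(0)=1$. For $R(\lambda)=1-\sum_{j=1}^kv_j\lambda^j$ we have $\int R^2d\Phi=\theta-2v'a_k+v'\Gamma_kv$, which is smallest at $v=\Gamma_k^{-1}a_k$. Thus

$$
\theta-\theta_k=\min_{R\in\mathcal R_k}\int R^2\,d\Phi\ \ge0. \tag{8.2}
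$$

Each part follows by inserting one polynomial into (8.2).

(a) Let $R$ attain the minimum. It has at most $k<\chi(Q)$ zeros, so $\int\lambda R^2d\Phi>0$. The polynomial $(1-t\lambda)R$ lies in $\mathcal R_{k+1}$, and for small $t>0$,

$$
\theta-\theta_{k+1}\le\int R^2d\Phi-2t\int\lambda R^2d\Phi+t^2\int\lambda^2R^2d\Phi<\theta-\theta_k.
$$

(b) If the support points are $\lambda_1,\ldots,\lambda_k$, then $R(\lambda)=\prod_j(1-\lambda/\lambda_j)$ makes the integral zero.

(c) Put $m=2k+2$ and $u=(\lambda/m)^{1/2}$. With $\mathrm i^2=-1$, take

$$
R(\lambda)=\frac{\operatorname{Im}\,(1+\mathrm iu)^m}{mu}=\frac1m\sum_{j=0}^k\binom m{2j+1}\Big(-\frac\lambda m\Big)^j. \tag{8.3}
$$

The sum shows that $R\in\mathcal R_k$. Writing $1+\mathrm iu$ in polar form and using $0\le\arctan u\le u$, we get

$$
R^2(\lambda)=\Big(1+\frac\lambda m\Big)^m\,\frac{\sin^2(m\arctan u)}{(mu)^2}\le e^\lambda\min\Big\{1,\frac1{m\lambda}\Big\}.
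$$

Integration against $d\Phi=(1+\theta)e^{-\lambda}dP$ gives (4.1). The integral in (4.1) tends to zero as $k\to\infty$ by bounded convergence. □

PROOF OF COROLLARY 4.1. By (8.2) and Theorem 4.1, $\theta$ is the supremum of $\int(1-R^2)\,d\Phi$ over all real polynomials with $R(0)=1$. As $1-R^2$ has no constant term, each of these integrals is a fixed finite linear combination of the $f_Q(x)$, and so is continuous in the Kolmogorov distance. A supremum of continuous functions is lower semicontinuous. □

PROOF OF THEOREM 5.1. For integers $m>c$, let $P_m=(c/m)P+(1-c/m)\delta(m^{-2})$. Then

$$
\sum_{x\ge1}|mg_{P_m}(x)-cg_P(x)|=(m-c)(1-e^{-1/m^2})\le\frac1m.
$$

Hence $mg_{P_m}(x)\to cg_P(x)$ for $x\ge1$, and $m\{1-g_{P_m}(0)\}\to c\varrho$. By (2.1), for each $N$,

$$
p_{m,P_m}(N)\to q(N)=e^{-c\varrho}\prod_{x\ge1}\frac{\{cg_P(x)\}^{n_x}}{n_x!}.
$$

The multinomial weights $w(N)=n!\prod_xf_Q(x)^{n_x}/n_x!$ sum to one for each fixed $n$, and

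$$
p_{c,P}(N)=\binom cn\varrho^n(1-\varrho)^{c-n}w(N),\qquad q(N)=\frac{e^{-c\varrho}(c\varrho)^n}{n!}\,w(N).
$$

So $q$ is a density and $A(c,\varrho)=\sum_N\min\{p_{c,P}(N),q(N)\}$. By (5.1), $\Pr_{m,P_m}(\hat c_u<m)\le\alpha$, and (8.1) gives $q(\hat c_u<\infty)\le\alpha$. Splitting the sum according to whether $\hat c_u$ is infinite,

$$
A(c,\varrho)\le\Pr\nolimits_{c,P}(\hat c_u=\infty)+q(\hat c_u<\infty)\le\Pr\nolimits_{c,P}(\hat c_u=\infty)+\alpha.\qquad\square
$$
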